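# Which sets of frequencies determine wave front sets?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debrouwere and Vindas showed that Fourier–Lebesgue, ultradifferentiable and quasianalytic wave front sets can be computed by sampling Fourier transforms of localizations on a lattice. For each of these wave front sets, in every dimension, we find all uniformly discrete sets that can replace the lattice. They are the sets of positive lower density at a scale fixed by the regularity class. This scale is bounded for Fourier–Lebesgue regularity, logarithmic for smoothness, and linear for analyticity. We also give sharp bounds on the permitted support of the localizations.

## 1. Introduction

### Previous results

Ruzhansky and Turunen [RT] described the smooth wave front set by Fourier coefficients. Fourier–Lebesgue and Sobolev versions appear in [JPTT, MPSV]. The most general result I know is that of Debrouwere and Vindas [DV, Theorems 4.1 and 5.2, Corollary 4.6]. For each type of regularity listed below, they show that it suffices to test the decay on a lattice $\Lambda$. The localizations at $x_0$ must be supported in $x_0+U$, where $U$ is a convex open neighbourhood of $0$ that meets the dual lattice $\Lambda^*$ only at $0$. The recent perturbation results of [BJO] concern a different object, the global Gabor wave front set.

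Two classical theories are related. The density theorems of Beurling [Be] and Landau [L] govern stable sampling, which requires bounded gaps. The Fabry–Pólya gap theorem and its converse govern analytic singularities of lacunary power series in one variable (see [E]).

### Definitions

We write $\hat g(\xi)=\int g(x)e^{-2\pi ix\cdot\xi}dx$ and $Q(\xi,R)=\xi+[-R/2,R/2)^d$, and $B(\xi,R)$ denotes the closed ball. Throughout, $\Lambda\subset\mathbb R^d$ is *$s$-separated*: distinct points are at distance at least $s>0$. In the phrase "some (every)", the first word refers to the Roumieu case $\{\cdot\}$ and the second to the Beurling case $(\cdot)$.

We treat the three types of regularity $*$ considered in [DV]. Each has a test function space $\mathcal D_\#$, with dual $\mathcal D'_\#$ and compactly supported elements $\mathcal E'_\#$.

* **Type S:** $*=\{N_p\}$ or $(N_p)$. Here $N_0=1$, the sequence is log-convex, $N_{p+1}\le C^{p+1}N_p$, and $p!=O(h^pN_p)$ for some (every) $h>0$. It may be quasianalytic, and $\{p!\}$ is analyticity. The space $\mathcal D_\#$ is $C_c^\infty$, or Komatsu's $\mathcal D^{(M_p)}$ with $(M.1)$, $(M.2)'$, $(M.3)'$ [K]. Put $N(t)=\sup_p\log(t^p/N_p)$ and $w_r(t)=N(rt)$.
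* **Type W:** $*=\{\omega\}$ or $(\omega)$. Here $\omega$ is nondecreasing and subadditive on $[0,\infty)$, $\omega(0)=0$, $\int_1^\infty\omega(t)t^{-2}dt<\infty$, and $\log t=O(\omega(t))$ at infinity. In the Roumieu case $\log t=o(\omega(t))$. The space $\mathcal D_\#$ is Björck's $\mathcal D_{(\omega)}$ [Bj]. Put $w_r=r\omega$. The Beurling case with $\omega(t)=\log(1+t)$ is $C^\infty$.
* **Type F:** $*=\mathcal FL^q_v$. Here $1\le q\le\infty$, $\mathcal D_\#=\mathcal D_{(\omega)}$, and $v>0$ is measurable with $v(\xi+\eta)\le Cv(\xi)e^{\lambda_0\omega(|\eta|)}$.

Let $X$ be either $\mathbb R^d$ with Lebesgue measure or $\Lambda$ with counting measure. Let $U$ be open, $f\in\mathcal D'_\#(U)$, $x_0\in U$ and $\xi_0\ne0$. We say that $f$ *passes the $X$-test in $U$ at $(x_0,\xi_0)$* if the following holds for some open cone $\Gamma\ni\xi_0$.

* **S.** There is a bounded sequence $f_p\in\mathcal E'_\#(U)$, equal to $f$ on a fixed neighbourhood of $x_0$, such that for some (every) $r>0$
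$$|\hat f_p(\xi)|\,|\xi|^p\le C_r\,r^{-p}N_p\qquad(\xi\in X\cap\Gamma,\ p\ge0).\tag{1}$$
* **W.** There is $\varphi\in\mathcal D_\#(U)$ with $\varphi(x_0)\neq0$ such that for some (every) $r>0$
$$|\widehat{\varphi f}(\xi)|\le C_re^{-r\omega(|\xi|)}\qquad(\xi\in X\cap\Gamma).\tag{2}$$
* **F.** There is $\varphi\in\mathcal D_\#(U)$ with $\varphi(x_0)\ne0$ and $v\,\widehat{\varphi f}\in L^q(X\cap\Gamma)$.

By definition, $WF_*(f)$ is the set where the $\mathbb R^d$-test fails.

We say that $(\Lambda,U)$ *detects $WF_*$ at $x_0$* if the two tests agree at $(x_0,\xi_0)$ for all $f$ and $\xi_0$. If this holds at every $x_0\in U$, we call $U$ a *window* for $\Lambda$. Finally, $\Lambda$ *determines $WF_*$* if $(\Lambda,U)$ detects $WF_*$ at $0$ for some open $U\ni0$. By translation invariance, this is the conclusion of [DV] with the lattice replaced by $\Lambda$.

In type F, let $D_*(\Lambda)$ be the lower Beurling density
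$$D_*(\Lambda)=\lim_{R\to\infty}\inf_\xi R^{-d}\,\#(\Lambda\cap Q(\xi,R)).$$
In types S and W, put
$$\varrho(t,R)=\inf_{t/2\le|\xi|\le2t}\frac{\#(\Lambda\cap Q(\xi,R))}{R^d},\qquad D(a,b)=\liminf_{t\to\infty}\varrho\big(t,\,w_b(t)-w_a(t)\big),$$
and define
$$D_*(\Lambda)=\inf_{r>0}\ \sup_{0<a<b<r}D(a,b)\ \ \text{(Roumieu)},\qquad D_*(\Lambda)=\inf_{r>0}\ \sup_{r<a<b}D(a,b)\ \ \text{(Beurling)}.$$

### Results

**Theorem 1.** *Let $\Lambda\subset\mathbb R^d$ be $s$-separated, let $*$ be of any of the three types, and put $D=D_*(\Lambda)$. Then*
$$\Lambda\text{ determines }WF_*\iff D>0.$$
*More precisely:*

1. *Every window has Lebesgue measure at most $D$.*
2. *Every open ball of radius $c_ds^{d-1}D$ is a window, where $c_d>0$ depends only on $d$.*
3. *If $d=1$, an open interval is a window if and only if its length is at most $D$.*
4. *If $\Lambda\subset\mathbb Z^d$, every open axis-parallel cube of side $1-(1-D)^{1/d}$ is a window.*

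*The bounds in parts 1 and 4 are best possible. The bound in part 2 is best possible up to the value of $c_d$.*

For $N_p=p!^\sigma$ one has $N(t)\sim\sigma t^{1/\sigma}$. Tiling large cubes by smaller ones then makes the criterion explicit. In the following cases, $D>0$ means that for some $\delta>0$ one has $\#(\Lambda\cap Q(\xi,R))\ge\delta R^d$ for all large $|\xi|$, with $R$ as shown.

| Regularity | Side length $R$ |
|---|---|
| Fourier–Lebesgue, Sobolev | some constant |
| $C^\infty$ | $A\log\lvert\xi\rvert$ for some $A$ |
| Gevrey $(p!^\sigma)$, $\sigma>1$ | $A\lvert\xi\rvert^{1/\sigma}$ for some $A$ |
| Gevrey $\{p!^\sigma\}$, $\sigma>1$ | $\varepsilon\lvert\xi\rvert^{1/\sigma}$ for all small $\varepsilon$, with $\delta$ independent of $\varepsilon$ |
| analytic | $\varepsilon\lvert\xi\rvert$ for all small $\varepsilon$, with $\delta$ independent of $\varepsilon$ |

For lattices we remove the convexity assumption of [DV] and show that the remaining assumption is necessary.

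**Theorem 2.** *Let $\Lambda$ be a lattice and $U\ni x_0$ any open set. Then $(\Lambda,U)$ detects $WF_*$ at $x_0$ if and only if $U\cap(x_0+\Lambda^*)=\{x_0\}$.*

Theorem 1 covers natural sets with arbitrarily large holes, on which stable sampling is impossible.

**Corollary 3.** *The primitive vectors of $\mathbb Z^d$, $d\geq2$, determine every wave front set of type S or W, including the smooth and analytic ones. They determine none of type F. For every $d\ge1$, the same holds almost surely for the set obtained by keeping each point of $\mathbb Z^d$ independently with probability $\beta\in(0,1)$.*

In type F, parts 1 and 3 of Theorem 1 are microlocal forms of the theorems of Landau and Beurling. For $\Lambda\subset\mathbb Z$, the analytic case is a microlocal form of the Fabry–Pólya theorem and its converse. To my knowledge, the general classification and the sufficient bounds in parts 2 and 4 are new.

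Sufficiency rests on a sampling inequality whose constant is exponential in the size of the gaps (Sections 3 and 4). Necessity rests on Gaussian wave packets that are almost invisible on $\Lambda$ (Section 5).

## 2. Preliminaries

We use these standard facts [Bj, K]. The space $\mathcal D_\#$ contains nonnegative functions of integral $1$ with arbitrarily small support. If $\mathcal B\subset\mathcal E'_\#(U)$ is bounded, its members are supported in one compact subset of $U$. Moreover, there is a nondecreasing function $m\ge1$ such that
$$|\hat g(\eta)|\le m(|\eta|),\qquad|\hat\psi(\eta)|\,m(A|\eta|)\le C_{\psi,A}(1+|\eta|)^{-d-1}\tag{3}$$
for all $g\in\mathcal B$, $\psi\in\mathcal D_\#$ and $A>0$.

### Decay in types S and W

The functions $w_r$ have three properties.

* **(w1)** $w_r(t)\geq0$ is nondecreasing in $r$ and $t$, and $w_r(2t)\le w_{2r}(t)$.
* **(w2)** If $a<b$, then $w_b(t)-w_a(t)\to\infty$. Given $n$, one can make $w_b(t)-w_a(t)\ge n\log t$ for large $t$. In the Roumieu case this is done by choosing $a$ for any given $b$, and in the Beurling case by choosing $b$ for any given $a$.
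* **(w3)** Given $\varepsilon>0$, for some (every) $r$ one has $w_r(t)\le\varepsilon t$ for large $t$.

In type W these are immediate, since $\omega(t)=o(t)$. In type S, (w3) follows from the comparison with $p!$. For (w2), write $N(t)=\int_0^tk(u)\,du/u$, where $k(u)=\#\{p\geq1:N_p/N_{p-1}\le u\}$, and note that $k(u)\ge c\log u$ for large $u$.

Call a bounded function $\nu$ on $[0,\infty)$ *negligible* if $\nu=O(e^{-w_r})$ for some (every) $r$. Sums and dilates of negligible functions are negligible, and so is $e^{-ct}$ for $c>0$.

A sequence of functions $h_p$ *decays on a set $E$* if it satisfies on $E$ the bounds (1) in type S, or (2) in type W. In type W, all sequences are understood to be constant in $p$. Since $e^{-N(rt)}=\inf_pN_p(rt)^{-p}$, we have:

* **(D1)** If $(h_p)$ decays on $E$, then $t\mapsto\inf_p\sup\{|h_p(\xi)|:\xi\in E,\ |\xi|\ge t\}$ is negligible.
* **(D2)** If $\nu$ is negligible, the constant sequence $\nu(|\xi|)$ decays on $\mathbb R^d$.

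### Cut-offs

We use the Ehrenpreis–Hörmander construction [H, §§1.3–1.4]. Take $0\le\psi\in\mathcal D_\#$ of integral $1$, supported in $[-\tau,\tau]^d$. Let $\kappa_j$ be the convolution of $\psi$ with $j$ copies of the uniform probability measure on $[-\tau/j,\tau/j]^d$, with $\kappa_0=\psi$. Then $\kappa_j$ is supported in $[-2\tau,2\tau]^d$, and
$$\hat\kappa_j(0)=1,\qquad|\hat\kappa_j(\eta)|\le|\hat\psi(\eta)|\min\{1,(C_0j/|\eta|)^j\}\le1.\tag{4}$$

In type S, a *cut-off sequence* is $\chi_p=1_E*\kappa_p$ with $E$ compact. It is bounded in $\mathcal D_\#$. It can be chosen equal to $1$ near a given compact set and supported in a given neighbourhood of that set. In types W and F, a cut-off sequence is any single test function $\chi_p=\chi$.

Always $|\hat\chi_p(\eta)|\le C(1+|\eta|)^{-d-1}$. In types S and W, for all $\theta,A>0$,
$$\sup_{|\eta|\ge\theta|\xi|}|\hat\chi_p(\eta)|\,m(A|\eta|)(1+|\eta|)^{d+1}\quad\text{decays on }\mathbb R^d.\tag{5}$$
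In type S this follows from (3), (4) and $p^p\le e^pp!$. In type W it follows from the definition of $\mathcal D_{(\omega)}$.

**Lemma 4 (types S, W).** *Let $\mathcal B\subset\mathcal E'_\#$ be bounded and let $(\chi_p)$ be a cut-off sequence. Suppose that*
$$|h_p(\xi)|\le C\int_X|\hat\chi_p(\xi-\eta)||\hat g(\eta)|\,d\eta\qquad\text{for all }p,\ \xi\text{ and all }g\in\mathcal B.$$
*Suppose also that $\inf_{g\in\mathcal B}\sup_{X\cap B(\xi,\theta|\xi|)}|\hat g|\le\nu(|\xi|)$ for $\xi\in\Gamma$, with $\theta>0$ and $\nu$ negligible. Then $(h_p)$ decays on $\Gamma$.*

*Proof.* The integral over $X\cap B(\xi,\theta|\xi|)$ is at most a constant times the supremum of $|\hat g|$ there. Outside this ball, $|\eta|\le(1+1/\theta)|\xi-\eta|$. So the rest of the integral is bounded by a constant times (5), independently of $g$. Take the infimum over $g$ and use (D2). ∎

**Lemma 5 (type F).** *Let each of $X,X'$ be $\mathbb R^d$ or $\Lambda$, let $g\in\mathcal E'_\#$, and let $0\le k(\eta)=O(e^{-\lambda\omega(|\eta|)})$ for every $\lambda$. Suppose that $|h(\xi)|\le\int_Xk(\xi-\eta)|\hat g(\eta)|\,d\eta$ and $v\hat g\in L^q(X\cap\Gamma)$. Then, for every cone $\Gamma'$ with $\overline{\Gamma'}\subset\Gamma\cup\{0\}$, the function $vh$ is bounded on $\Gamma'$ and lies in $L^q(X'\cap\Gamma')$.*

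*Proof.* The kernel $k(\xi-\eta)v(\xi)/v(\eta)$ is $O((1+|\xi-\eta|)^{-d-1})$. So Hölder's inequality and Schur's test handle the part $\eta\in\Gamma$. For $\xi\in\Gamma'$ and $\eta\notin\Gamma$ we have $|\xi-\eta|\ge c\max(|\xi|,|\eta|)$. That part is therefore $O(e^{-\lambda\omega(|\xi|)})$ for every $\lambda$. ∎

These lemmas have two consequences.

**(C1)** *The $\mathbb R^d$-test implies the $\Lambda$-test.* This is trivial in types S and W. In type F, apply Lemma 5 to $\hat g=\hat\chi*\hat g$, where $g=\varphi f$ and $\chi=1$ near $\operatorname{supp}g$.

**(C2)** *If $(x_0,\xi_0)\notin WF_*(f)$, there is an open cone $\Gamma\ni\xi_0$ with the following property. For every cut-off sequence supported close enough to $x_0$, the sequence $\widehat{\chi_pf}$ decays on $\Gamma$ (types S, W), or $v\widehat{\chi f}$ is bounded and in $L^q$ on $\Gamma$ (type F).*

In type S, use (D1) and Lemma 4, noting that $\chi_pf=\chi_pf_j$ for every $j$. In the other types, write $\chi f=(\chi/\varphi)\varphi f$ and use Lemma 4 or 5. Here $\chi/\varphi\in\mathcal D_{(\omega)}$ by Wiener's lemma for Beurling algebras (see [DV, proof of Lemma 4.2]).

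In particular, $WF_*$ is local and does not depend on the choice of $U$.

## 3. Sampling with exponential loss

For a compact set $K$ and $\delta>0$, consider the following property.

**$P(K,\delta)$.** There is an integer $L\geq1$ such that the following holds for all $R\ge L$. Let $F$ be the Fourier transform of a smooth function supported in $K$, and let $|F|$ attain its maximum over $\mathbb R^d$ at $\zeta$. If $\#(\Lambda\cap Q(\eta,R))\ge\delta R^d$ for all $\eta\in B(\zeta,LR)$, then
$$\|F\|_\infty\le e^{LR}\max_{\Lambda\cap B(\zeta,LR)}|F|.$$

**Proposition 6.** *$P(K,\delta)$ holds in each of these cases:*

* (a) *$K$ lies in a ball of radius $\sigma\le c_ds^{d-1}\delta$;*
* (b) *$d=1$ and $K$ lies in an interval of length $a<\delta$;*
* (c) *$\Lambda\subset\mathbb Z^d$ and $K$ lies in an axis-parallel cube of side $a<1$, where $\delta+(1-a)^d>1$.*

Part (a) is a relative of the Logvinenko–Sereda inequality [Ko] and of Yomdin's discrete Remez inequality [Y]. Part (b) adapts the classical use of Jensen's formula in density theorems. Part (c) adds the coordinatewise counting of Zippel's bound for zeros of polynomials [Z].

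Translating $K$ does not change $|F|$ on $\mathbb R^d$, so we centre the ball, interval or cube at $0$. We normalize $\|F\|_\infty=1$. By Phragmén–Lindelöf, $|F(x+iy)|\le e^{2\pi\sigma|y|}$ in (a), and $|F(x+iy)|\le e^{\pi a\sum|y_j|}$ in (b) and (c).

### Proof of (a)

Rescale and translate so that $s=1$ and $\zeta=0$, and let $R\ge1$. Put $V=\log|F|$, so $V(0)=0$. Constants depend only on $d$.

*Step 1: an integral bound.* If $h\ge0$ is superharmonic in the disc $|z|<4$ and $|y|\le2$, then
$$\int_{-2}^2h(x+iy)\,dx\le Ch(0).$$
By the Riesz decomposition, it suffices to check this for positive harmonic functions and for Green functions. Harnack's inequality covers the former, and also Green functions with pole of modulus at least $7/2$. For the remaining poles, the integral is uniformly bounded above and $h(0)$ is uniformly bounded below.

Apply this inequality successively in each variable to $8\pi\sqrt d\,\sigma R-V(Rz)$, which is nonnegative on the polydisc of radius $4$. We obtain
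$$\int_{[-2R,2R]^d}|V(x+iy)|\,dx\le C\sigma R^{d+1}\qquad(|y|_\infty\le2R).\tag{6}$$

*Step 2: few zeros lie near the real space.* Let $\Pi=\{x+iy:|x|_\infty\le R,\ |y|_\infty\le1\}$. Take $0\leq\phi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
$$\Phi_j(x+iy)=\phi(y_j/R)\prod_{i\ne j}\phi(y_i)\prod_{i}\phi(x_i/R).$$
Let $\Delta_j$ be the Laplacian in the variable $z_j$. Then $\Delta_jV$ is a positive measure, and $|\Delta_j\Phi_j|\le CR^{-2}$. On the support of $\Phi_j$, the variable $y$ ranges over a set of measure at most $CR$. So (6) gives
$$\Delta_jV(\Pi)\le\int V\,\Delta_j\Phi_j\le C\sigma R^d.$$
Summing over $j$ gives $\Delta V(\Pi)\le C\sigma R^d$.

*Step 3: conclusion.* The open complex balls of radius $1/2$ about the points $\mu\in\Lambda\cap Q(0,R)$ are disjoint and lie in $\Pi$. Lelong's inequality [LG] says that a ball of radius $r$ centred at a zero of $F$ has $\Delta V$-mass at least $cr^{2d-2}$. Hence at most $C_1\sigma R^d$ of these points $\mu$ lie within distance $1/4$ of a complex zero. With $c_d=1/(2C_1)$, at least $\delta R^d/2$ of them do not.

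For such a point $\mu$, the function $\pi\sigma-V$ is nonnegative and harmonic on the complex ball of radius $1/4$ about $\mu$. Let $M=\max_{\Lambda\cap Q(0,R)}|F|\in(0,1]$. Harnack's inequality gives $\pi\sigma-V\ge c\log(1/M)$ on the real ball $B(\mu,1/8)$. Integrating over these disjoint balls and using (6), we get
$$\delta R^d\log(1/M)\le C\sigma R^{d+1}.$$
Thus $M\ge e^{-CR}$. ∎

### Proof of (b) and (c)

We first prove a version of Jensen's inequality for approximate zeros. Let $G$ be entire with $|G(z)|\le e^{\pi a|\operatorname{Im}z|}$, and let $E\subset(-T,T)$ be $s$-separated. We claim that
$$|G(0)|\le e^{2aT}\Big(\prod_{x\in E}\frac{|x|}T+e^{6T/s}\max_E|G|\Big).\tag{7}$$

We may assume $0\notin E$. Let $O$ be the outer function in $|z|<T$ with boundary modulus $e^{\pi a|\operatorname{Im}z|}$. It is continuous up to the boundary, $|O|\ge1$, and $|O(0)|=e^{2aT}$. Put $G_1=G/O$ and $b(z)=\prod_{x\in E}T(z-x)/(T^2-xz)$. Integrating $G_1(z)/(zb(z))$ over $|z|=T$ gives
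$$|G_1(0)|\le|b(0)|+\sum_{x\in E}\frac{|b(0)|}{|x|\,|b'(x)|}|G(x)|.$$
Here $|b(0)|/|x|\le1/T$. If $x$ has $i$ points of $E$ on its left and $j$ on its right, then
$$T|b'(x)|\ge i!\,j!\,(s/2T)^{i+j}\ge e^{-4T/s}.$$
Since $\#E\le1+2T/s\le e^{2T/s}$, (7) follows.

Now fix a small $\varepsilon>0$ and put $H=2a+2\varepsilon+6/s$, where $s=1$ in case (c). The function $\frac12\log_+(1/|x|)$ has integral $1$. Choose a continuous $\phi$ with $0\le\phi\le\frac12\log_+(1/|x|)$ and $\int\phi=1-\varepsilon$, and put $\phi_T(x)=T^{-1}\phi(x/T)$. For real $x_0$ and any $s$-separated set $E$, inequality (7) yields
$$|G(x_0)|>2e^{-2\varepsilon T}\ \text{ and }\ \sup_E|G|\le e^{-HT}\quad\Longrightarrow\quad\sum_{x\in E}\phi_T(x-x_0)\le a+\varepsilon.\tag{8}$$

Set $T_1=\ell R$, $T_{j+1}=HT_j/\varepsilon$ and $\Phi(\xi)=\prod_{j=1}^d\phi_{T_j}(\xi_j-\zeta_j)$. Fix $\ell$ large, and then take $L$ large. Tiling by cubes of side $R$ and comparing with a lower Riemann sum gives
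$$\sum_{\mu\in\Lambda}\Phi(\mu)\ge\delta(1-2\varepsilon)^d.\tag{9}$$

In case (b), choose $\varepsilon$ with $\delta(1-2\varepsilon)>a+\varepsilon$. By (8) and (9), some $\mu\in\Lambda$ with $|\mu-\zeta|<T_1$ has $|F(\mu)|>e^{-HT_1}$. This proves (b).

In case (c), for large $R$ each sum $\sum_{n\in\mathbb Z}\phi_{T_j}(n-\zeta_j)$ lies in $[1-2\varepsilon,1]$. Call $(n_1,\dots,n_j)\in\mathbb Z^j$ *good* if
$$|F(n_1,\dots,n_j,\zeta_{j+1},\dots,\zeta_d)|>e^{-HT_j},$$
and call the empty tuple good. For large $R$ we have $e^{-HT_j}>2e^{-2\varepsilon T_{j+1}}$, so (8) applies in the next variable. Thus the integers that extend a good tuple to a good tuple have total weight at least $1-a-3\varepsilon$.

By induction, the good points of $\mathbb Z^d$ have $\Phi$-weight at least $(1-a-3\varepsilon)^d$, while all of $\mathbb Z^d$ has weight at most $1$. Choose $\varepsilon$ so small that
$$(1-a-3\varepsilon)^d+\delta(1-2\varepsilon)^d>1.$$
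By (9), some good point with $\Phi>0$ lies in $\Lambda$. Since $T_d$ is a fixed multiple of $R$, this proves (c). ∎

## 4. Sufficiency

**Proposition 7.** *Suppose that for every compact $K\subset U$ there is $\delta<D_*(\Lambda)$ such that $P(K,\delta)$ holds. Then $U$ is a window.*

*Proof.* By (C1), only one implication needs proof. Let $f$ pass the $\Lambda$-test at $(x_0,\xi_0)$ with cone $\Gamma$. Let $\mathcal B$ be $\{f_p:p\ge0\}$ or $\{\varphi f\}$, with supports in a compact set $K_0\subset U$. Choose $\tau$ so that $K=K_0+[-2\tau,2\tau]^d\subset U$. Take $\delta$ and $L$ for this $K$, and $\psi,\kappa_j$ for this $\tau$.

*Type F.* Fix $R\ge L$ such that every cube $Q(\eta,R)$ contains at least $\delta R^d$ points of $\Lambda$. With $g=\varphi f$, apply $P(K,\delta)$ to $F(\eta)=\hat g(\eta)\hat\psi(\eta-\xi)$. This gives
$$|\hat g(\xi)|\le e^{LR}\sum_{\mu\in\Lambda}|\hat\psi(\mu-\xi)||\hat g(\mu)|,$$
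and Lemma 5 finishes this case.

*Types S and W.* By (D1), the function
$$\nu(t)=\inf_{g\in\mathcal B}\sup\{|\hat g(\mu)|:\mu\in\Lambda\cap\Gamma,\ |\mu|\ge t/2\}$$
is negligible. Choose an open cone $\Gamma'\ni\xi_0$ and $0<\theta\le1/6$ such that $B(\xi,3\theta|\xi|)\subset\Gamma$ for $\xi\in\Gamma'$.

Let $\xi\in\Gamma'$ and $t=|\xi|$. We claim that if $R\ge L$, $LR\le\theta t$ and $\varrho(t,R)\ge\delta$, then
$$\inf_{g\in\mathcal B}\ \sup_{B(\xi,\theta t)}|\hat g|\le e^{LR}\nu(t)+Ce^{-ct}.\tag{10}$$
To see this, take $g\in\mathcal B$ and $\xi'\in B(\xi,\theta t)$, and put
$$F(\eta)=\hat g(\eta)\hat\kappa_j(\eta-\xi'),\qquad j=\lfloor\theta t/(eC_0)\rfloor.$$
This is the Fourier transform of a smooth function supported in $K$, and $F(\xi')=\hat g(\xi')$. Let $|F|$ be maximal at $\zeta$.

* If $|\zeta-\xi'|\ge\theta t$, then $|\zeta|\le(1+2/\theta)|\zeta-\xi'|$. So (3) and (4) give $\|F\|_\infty\le Ce^{-j}$.
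* Otherwise $B(\zeta,LR)\subset B(\xi,3\theta t)\subset\Gamma\cap\{t/2\le|\eta|\le2t\}$. So $P(K,\delta)$ gives $\|F\|_\infty\le e^{LR}\max_{\Lambda\cap B(\xi,3\theta t)}|\hat g|$.

This proves (10).

It remains to choose $R$ so that the factor $e^{LR}$ is harmless. Since $\delta<D_*(\Lambda)$, we can find $r'<r$ and $L$ disjoint intervals $[a_i,b_i]\subset[r',r]$ such that
$$D(a_i,b_i)>\delta,\qquad\nu=O(e^{-w_r}),\qquad w_r(t)\le\theta t\ \text{ for large }t.$$
In the Roumieu case, fix a small $r$ first and choose the intervals successively closer to $0$. In the Beurling case, start from an arbitrary $r'$ and choose them successively further to the right.

Put $R=\min_i\big(w_{b_i}(t)-w_{a_i}(t)\big)$. Because the intervals are disjoint,
$$LR\le w_r(t)-w_{r'}(t).$$
For large $t$ the hypotheses of (10) hold, and its right side is at most $Ce^{-w_{r'}(t)}+Ce^{-ct}$. This holds for some (every) $r'$, so the left side of (10) is bounded on $\Gamma'$ by a negligible function of $t$.

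In type W, this is the required estimate (2). In type S, take a cut-off sequence equal to $1$ near $x_0$ and supported where all members of $\mathcal B$ equal $f$. Then $\widehat{\chi_pf}=\hat\chi_p*\hat g$ for every $g\in\mathcal B$. By Lemma 4, the bounded sequence $\chi_pf$ satisfies (1) on $\Gamma'$. ∎

## 5. Necessity

**Proposition 8.** *If $|U|>D_*(\Lambda)$, there are $f\in\mathcal D'_\#(\mathbb R^d)$ and $(x_0,\xi_0)\in WF_*(f)$, with $x_0\in U$, such that $f$ passes the $\Lambda$-test in $U$ at $(x_0,\xi_0)$. In types S and W, $f$ can be taken continuous.*

Choose a finite union $K\subset U$ of closed cubes, and numbers $\delta$ and $\alpha>1$, with
$$D_*(\Lambda)<\delta<\alpha^{-3d}|K|.$$
Fix a cut-off sequence $(\chi_p)$ supported in $U$ and equal to $1$ on a neighbourhood of $K$.

### Wave packets

The following construction is a dimension count in the spirit of Landau [L].

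**Lemma 9.** *There are $c_0,c_1,C>0$ with the following property. If $R$ is large and $\#(\Lambda\cap Q(\xi,R))<\delta R^d$, there are a Schwartz function $u$, a point $y^*\in K$ and a ball $B(\eta^*,R^{2/3})\subset Q(\xi,R)$ such that:*

* **(P1)** *$\|u\|_1\le1$, $\|\hat u\|_1\le1$, and $|\hat u(\zeta)|\le e^{-c_0|\zeta-\xi|}$ for $\zeta\notin Q(\xi,R)$.*
* **(P2)** *$|\widehat{\chi_pu}|\le Ce^{-c_1R}$ on $\Lambda$, for all $p$.*
* **(P3)** *If $\tilde\chi$ is a test function with $|\tilde\chi|\le A$ and $\tilde\chi=1$ on $B(y^*,\tau)$, and if $R\ge R_0(A,\tau)$, then $\max_{B(\eta^*,R^{2/3})}|\widehat{\tilde\chi u}|\ge R^{-2d}$.*

*Proof.* Consider the functions
$$\gamma_{y,\eta}(x)=e^{2\pi i\eta\cdot x-\pi R|x-y|^2},\qquad y\in K\cap\alpha R^{-1/2}\mathbb Z^d,\quad\eta\in Q(\xi,R/\alpha)\cap\alpha R^{1/2}\mathbb Z^d.$$
They satisfy $|\hat\gamma_{y,\eta}(\zeta)|=R^{-d/2}e^{-\pi|\zeta-\eta|^2/R}$. Their number is $(1+o(1))\alpha^{-3d}|K|R^d$, uniformly in $\xi$, which exceeds $\delta R^d$. So there is a combination $u=\sum c_{y,\eta}\gamma_{y,\eta}$ with $\sum|c_{y,\eta}|=1$ and $\hat u=0$ on $\Lambda\cap Q(\xi,R)$.

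For $\zeta\notin Q(\xi,R)$ we have $|\zeta-\eta|_\infty\ge(1-1/\alpha)|\zeta-\xi|_\infty$ and $|\zeta-\xi|_\infty\ge R/2$. This gives (P1), and hence $|\hat u|\le e^{-c_0R/2}$ on all of $\Lambda$. Since $\chi_p=1$ near $K$, we also have $\|(1-\chi_p)u\|_1\le Ce^{-cR}$. This gives (P2).

For $\alpha>1$, the system $\{e^{2\pi i\alpha n\cdot x-\pi|x-\alpha m|^2}\}_{m,n\in\mathbb Z^d}$ is a Riesz sequence in $L^2(\mathbb R^d)$. For $d=1$ this is the interpolation theorem of Seip and Wallstén [SW], and the general case follows by tensor products. Dilation and Cauchy–Schwarz give
$$\|u\|_2^2\ge cR^{-d/2}\sum|c_{y,\eta}|^2\ge c'R^{-3d/2}.$$
Since $\sum|c_{y,\eta}|=1$, some $\gamma=\gamma_{y^*,\eta^*}$ has $|\langle u,\gamma\rangle|\ge c'R^{-3d/2}$.

For $\tilde\chi$ as in (P3), the product $\langle(1-\tilde\chi)u,\gamma\rangle$ is exponentially small in $R$, because $|u|\le1$. By Parseval's formula,
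$$\tfrac12c'R^{-3d/2}\le|\langle\tilde\chi u,\gamma\rangle|\le\max_{B(\eta^*,R^{2/3})}|\widehat{\tilde\chi u}|+CAe^{-R^{1/3}}.$$
This gives (P3). ∎

### Proof of Proposition 8 in types S and W

*Step 1: choice of scales.* Let $\varepsilon=\min\{c_1/2,\,1/(2\sqrt d)\}$. Call a pair $a<b$ *bad* if for arbitrarily large $t$ there is $R$ with
$$\varrho(t,R)<\delta,\qquad w_b(t)-w_a(t)\le\varepsilon R,\qquad R\le\varepsilon t.\tag{11}$$
We claim that in the Roumieu case there is $b$ such that $(a,b)$ is bad for all $a<b$. Likewise, in the Beurling case there is $a$ such that $(a,b)$ is bad for all $b>a$.

Suppose not, and fix an integer $J>1/\varepsilon$. Then there is a chain $r_0<\dots<r_J$ in which no consecutive pair is bad. We may take $r_J$ as small as we like in the Roumieu case, and $r_0$ as large as we like in the Beurling case. So we may assume that $D(r_0,r_J)<\delta$ and that $w_{r_J}(t)\le\varepsilon t$ for large $t$.

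Then $R=w_{r_J}(t)-w_{r_0}(t)$ satisfies $\varrho(t,R)<\delta$ for arbitrarily large $t$. For each such $t$, one of the $J$ increments $w_{r_{i+1}}(t)-w_{r_i}(t)$ is at most $\varepsilon R$. Hence some consecutive pair is bad, a contradiction.

*Step 2: construction.* Let $(a_k,b_k)=(2^{-k}b,b)$ in the Roumieu case and $(a_k,b_k)=(a,2^ka)$ in the Beurling case. Put $t_0=1$. Using (w2), choose $t_k,R_k$ successively so that (11) holds for $(a_k,b_k)$, the number $R_k\ge k$ is large enough for Lemma 9, and
$$t_k\ge32t_{k-1},\qquad A_k:=e^{-w_{a_k}(t_k)}\le2^{-k}e^{-t_{k-1}}.$$

Choose $\xi_k$ with $t_k/2\le|\xi_k|\le2t_k$ such that $Q(\xi_k,R_k)$ contains fewer than $\delta R_k^d$ points of $\Lambda$. This cube lies in $\{t_k/4\le|\zeta|\le3t_k\}$. Let $u_k,y_k,\eta_k$ be given by Lemma 9. Restrict $k$ to a subsequence along which $y_k\to x_0\in K$ and $\eta_k/|\eta_k|\to\xi_0$, and put
$$f=\sum_kA_ku_k.$$
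The series converges uniformly.

Let $|\zeta|\ge8t_k$. Split the integral $\int\hat\chi_p(\zeta-\eta)\hat u_k(\eta)\,d\eta$ at $|\eta|=|\zeta|/2$. By (P1),
$$|\widehat{\chi_pu_k}(\zeta)|\le h_p(\zeta):=\sup_{|\eta|\ge|\zeta|/2}|\hat\chi_p(\eta)|+Ce^{-c_0|\zeta|/4}.\tag{12}$$
By (5) and (D2), $(h_p)$ decays on $\mathbb R^d$. The same argument applies to any other cut-off sequence.

*Step 3: $f$ passes the $\Lambda$-test.* By (11), $A_ke^{-c_1R_k/2}\le e^{-w_{b_k}(t_k)}$. Also $\sum A_k\le1$ and $\sum e^{-c_1R_k/2}<\infty$. So for $\mu\in\Lambda$, (12) and (P2) give
$$|\widehat{\chi_pf}(\mu)|\le h_p(\mu)+C\sup_{k:\,8t_k>|\mu|}e^{-w_{b_k}(|\mu|/8)}.$$
The last term is a negligible function of $|\mu|$, since $b_k$ is constant in the Roumieu case and tends to infinity in the Beurling case. Hence $\widehat{\chi_pf}$ decays on all of $\Lambda$.

*Step 4: $(x_0,\xi_0)\in WF_*(f)$.* Suppose not. By (C2), there is a cut-off sequence $\tilde\chi_p$, equal to $1$ near $x_0$, such that $\widehat{\tilde\chi_pf}$ decays on an open cone $\Gamma\ni\xi_0$. Let $\tilde h_p$ be the corresponding functions from (12).

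For all large $k$ and every $p$, (P3) provides a point $\zeta\in B(\eta_k,R_k^{2/3})\subset\Gamma$ with $|\widehat{\tilde\chi_pu_k}(\zeta)|\ge R_k^{-2d}$. Since $|\zeta|\ge t_k/4\ge8t_j$ for $j<k$, estimate (12) applies to the earlier terms of the series. For the later terms, use $\sum_{j>k}A_j\le e^{-t_k}$. We obtain
$$A_kR_k^{-2d}\le\sup_{\zeta\in\Gamma,\ |\zeta|\ge t_k/4}\big(|\widehat{\tilde\chi_pf}(\zeta)|+\tilde h_p(\zeta)\big)+Ce^{-t_k}.$$
Take the infimum over $p$ and apply (D1). For some (every) $r$ and all large $k$, we get
$$w_r(t_k)-w_{a_k}(t_k)\le2d\log t_k+C_r.$$
This contradicts (w2), because $a_k\to0$ in the Roumieu case and $a_k=a$ in the Beurling case. ∎

### Proof of Proposition 8 in type F

For each $R$, there are arbitrarily distant cubes $Q(\xi,R)$ with fewer than $\delta R^d$ points of $\Lambda$. Otherwise tiling would give $D_*(\Lambda)\ge\delta$. For large $k$, choose such cubes $Q(\xi_k,k)$ with $|\xi_k|\ge e^k$ and $|\xi_{k+1}|\ge4|\xi_k|$. Take $u_k,y_k,\eta_k$ from Lemma 9, and pass to a subsequence defining $(x_0,\xi_0)$ as before. Put
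$$f=\sum_kA_ku_k,\qquad A_k=e^{c_1k/4}/v(\xi_k).$$

For a test function $\phi$, let $\|\phi\|_\lambda=\sup_\eta|\hat\phi(\eta)|e^{\lambda\omega(|\eta|)}$. By (P1) and subadditivity,
$$|\widehat{\phi u_k}(\zeta)|\le C_\lambda\|\phi\|_\lambda\,e^{\lambda\omega(\sqrt d\,k)}e^{-\lambda\omega(|\zeta-\xi_k|)}\qquad(\lambda>0).\tag{13}$$
Here $\omega(\sqrt d\,k)=o(k)$. Also $e^kA_k\le Ce^{\lambda_1\omega(|\xi_k|)}$ for a fixed $\lambda_1$. So (13) at $\zeta=0$ shows that the series converges in $\mathcal D'_{(\omega)}$.

For $\mu\in\Lambda$, the geometric mean of (P2) and (13) gives
$$A_kv(\mu)|\widehat{\chi u_k}(\mu)|\le Ce^{-c_1k/4+o(k)}e^{(\lambda_0-\lambda/2)\omega(|\mu-\xi_k|)}.$$
For large $\lambda$ this is summable over $\mu$ and $k$. Thus $v\widehat{\chi f}\in\ell^1(\Lambda)\subset\ell^q(\Lambda)$, and $f$ passes the $\Lambda$-test.

Now let $\tilde\chi$ be any test function equal to $1$ near $x_0$. For large $k$, (P3) gives $\zeta_k\in B(\eta_k,k^{2/3})$ with
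$$A_kv(\zeta_k)|\widehat{\tilde\chi u_k}(\zeta_k)|\ge e^{c_1k/4-o(k)}.$$
For $j\ne k$ we have $|\zeta_k-\xi_j|\ge|\xi_j|/2$. So by (13), the other terms contribute $O(1)$ in total. Hence $v\widehat{\tilde\chi f}$ is unbounded on every open cone containing $\xi_0$. By (C2), $(x_0,\xi_0)\in WF_*(f)$. ∎

## 6. Proofs of the main results

We will use that, for every type, there are $g\in\mathcal E'_\#$ with arbitrarily small support and $WF_*(g)\ne\emptyset$. For example, cut off the $f$ of Proposition 8.

### Proof of Theorem 2

Suppose that $x_0+\lambda\in U$ for some $\lambda\in\Lambda^*\setminus\{0\}$. Take $g$ singular at $x_0$ and supported very close to it. Then $f=g-g(\cdot-\lambda)$ has compact support in $U$ and is singular at $x_0$, but $\hat f=0$ on $\Lambda$. So detection fails.

Conversely, assume that $U\cap(x_0+\Lambda^*)=\{x_0\}$ and that $f$ passes the $\Lambda$-test. Let $\mathcal B$ and $K_0$ be as in Proposition 7. By compactness, $x_0$ has a neighbourhood $V\subset U$ whose nonzero $\Lambda^*$-translates miss $K_0$. In type S, shrink $V$ so that all $f_p$ equal $f$ on it.

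For $\chi\in\mathcal D_\#(V)$, the function $\chi(x)e^{-2\pi i\xi\cdot x}$ agrees near $K_0$ with its $\Lambda^*$-periodization. Applying $g\in\mathcal B$ to the Fourier series of this periodization gives
$$\widehat{\chi g}(\xi)=\operatorname{covol}(\Lambda)\sum_{\mu\in\Lambda}\hat\chi(\xi-\mu)\hat g(\mu).$$
Use this with a cut-off sequence supported in $V$ and equal to $1$ near $x_0$. By (D1) and Lemma 4, or by Lemma 5, $f$ passes the $\mathbb R^d$-test. ∎

### Proof of Theorem 1

Part 1 and the necessity in part 3 follow from Proposition 8. Parts 2 and 4 and the sufficiency in part 3 follow from Propositions 6 and 7. Indeed, a compact subset of the open ball, interval or cube lies in a strictly smaller one, which leaves room to choose $\delta<D$.

If $D>0$, then $\Lambda$ determines $WF_*$ by part 2. If $D=0$ and $U\ni0$ is open, choose an open ball $W$ with $W-W\subset U$. Apply Proposition 8 to $W$, and translate the resulting point $x_0$ to $0$. This shows that $(\Lambda,U)$ does not detect $WF_*$ at $0$.

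It remains to prove sharpness. For a periodic set, $D_*$ is the ordinary density.

*Part 1.* For a lattice $\Lambda$, the interior of a fundamental parallelepiped of $\Lambda^*$ is a window by Theorem 2. Its measure is exactly $D$.

*Part 2.* Let $\Lambda=s\mathbb Z^{d-1}\times\ell\mathbb Z$ with $\ell\ge s$. By Theorem 2, an open ball is a window exactly when its radius is at most $1/(2\ell)=s^{d-1}D/2$.

*Part 4.* For integers $0<m<n$, let $\Lambda$ consist of the points of $\mathbb Z^d$ with at least one coordinate congruent to one of $1,\dots,m$ modulo $n$. Then $1-(1-D)^{1/d}=m/n$. The function
$$\prod_{j=1}^d\prod_{l=1}^m\sin\frac{\pi(\xi_j-l)}n$$
vanishes on $\Lambda$. It is the Fourier transform of a nonzero finite combination of point masses in a closed cube of side $m/n$. Convolving this combination with a singular $g$ of very small support shows that no open cube of side greater than $m/n$ is a window. The ratios $m/n$ are dense in $[0,1]$, so the bound cannot be improved. ∎

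### Proof of Corollary 3

Both sets miss arbitrarily large cubes. For primitive vectors this follows from the Chinese remainder theorem, and for the random set from the second Borel–Cantelli lemma. So $D_*=0$ in type F.

In types S and W, (w2) and (w3) show that $D_*\ge\beta$ whenever the following holds: for each $\varepsilon>0$ there is $n$ such that
$$\varrho(t,R)\ge\beta-\varepsilon\qquad\text{for large }t\text{ and }n\log t\le R\le t.\tag{14}$$

*The random set.* For $2^k\le t<2^{k+1}$, the cubes in (14) cut out $O(2^{2dk})$ distinct boxes of lattice points. By Hoeffding's inequality, each box violates the bound with probability at most $e^{-c\varepsilon^2nk}$ when $k$ is large. For large $n$, the Borel–Cantelli lemma gives (14) almost surely, simultaneously for all rational $\varepsilon$.

*Primitive vectors.* We prove (14) with $n=1$ and $\beta=\prod_{\ell\text{ prime}}(1-\ell^{-d})>0$. Fix a large $P$. In a cube from (14), at least $(\beta-o(1))R^d$ lattice points are divisible by no prime $\ell\le P$. The primes $P<\ell\le R$ remove at most
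$$\sum_{\ell>P}(2R/\ell)^d\le2^dR^d/P$$
of these points. There are $O(R^{d-1})$ points with first coordinate zero.

A nonzero first coordinate has modulus at most $3t$, so it has at most $\log(3t)/\log R$ prime factors exceeding $R$. Each such prime divides at most one point of the cube with that first coordinate. Hence the primes $\ell>R$ remove
$$O(R\log t/\log R)=O(R^2/\log R)=o(R^d)$$
further points. Taking $P$ large proves (14), and Theorem 1 completes the proof. ∎
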